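\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\ii}{\mathrm{i}}

\title{Adaptive Bayesian two-step estimation in differential equation models under minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bayesian two-step method for ordinary differential equations (ODEs) fits the regression function nonparametrically and maps each posterior draw to a parameter by matching derivatives. Bhaumik and Ghosal proved a Bernstein-von Mises theorem for this method, allowing the ODE to be misspecified. They assumed five continuous derivatives and used an undersmoothed spline prior. We construct one prior, depending neither on the ODE nor on the smoothness of the truth, under which the theorem holds in total variation for every H\"older exponent $\alpha>5/4$. No correction is applied to the posterior. The exponent is optimal: unless a certain curl vanishes, no prior gives the theorem throughout a $C^{5/4}$ ball. When the curl vanishes, our theorem holds for every $\alpha>1$. The same posterior contracts at the exact minimax rates for the regression function and its derivative for all $\alpha>1$, so there is no undersmoothing. For $1<\alpha<5/4$ it estimates the parameter at the rate $(\sqrt{\log n}/n)^{(4\alpha-2)/(4\alpha+1)}$, and we prove a matching lower bound for adaptive procedures.
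\end{abstract}

\tableofcontents

\section{Introduction}

Consider noisy observations $Y_i=f(x_i)+\varepsilon_i$ of a curve $f:[0,1]\to\mathbb R^d$ which is modelled as a solution of
\begin{equation}\label{ode}
f'(t)=F(t,f(t),\theta),\qquad t\in[0,1].
\end{equation}
The function $F$ is known and $\theta\in\Theta\subset\mathbb R^p$ is to be estimated. A standard example is the Lotka-Volterra system
\[
f_1'=\theta_1f_1-\theta_2f_1f_2,\qquad f_2'=-\theta_3f_2+\theta_4f_1f_2 .
\]
Such a model is often only an approximation. If the real system is also driven by an irregular force, its trajectory does not solve \eqref{ode} and may have little more than one derivative.

Two-step methods avoid solving \eqref{ode}. \citet{varah} smoothed the data and then chose $\theta$ so that the fitted curve satisfied the equation as closely as possible. \citet{brunel} measured the discrepancy by a weighted integral and studied the asymptotic normality of the resulting estimator. \citet{gk} obtained $\sqrt n$-consistency with a kernel smoother, for curves with at least four derivatives. \citet{dk} used an integrated form of the equation for systems that are linear in functions of the parameters.

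The Bayesian version is due to \citet{bg15}. They put a Gaussian prior on the coefficients of a spline of order $m$ with $k_n-1$ knots. Their Bernstein-von Mises theorem requires the true curve to be in $C^m$, with $m\ge5$ and $n^{1/(2m)}\ll k_n\ll n^{1/8}$. The lower bound on $k_n$ forces undersmoothing, so the posterior for the curve is not rate optimal. \citet{bg17a} gained efficiency by projecting on numerical solutions instead. Extensions to higher order equations and to partial differential equations appear in \citet{bg17b} and \citet{bsg}; for first order equations the former again needs $m\ge5$. Recently \citet{am} avoided undersmoothing in a related problem by replacing the likelihood with a debiased quasi-likelihood.

The requirement that one fit serve both for a curve and for its functionals is the plug-in property of \citet{br03}. For nonlinear functionals the obstacle is the quadratic term of the expansion. In the white noise model, \citet{cn} treat $\int f^2$ above smoothness $1/2$. \citet{cr} reach the optimal threshold $1/4$ after subtracting a bias term; see also \citet{rosa}. In the ODE problem the quadratic term contains a derivative. If it is bounded by the product of the minimax rates for $f$ and $f'$, it is negligible only when the smoothness exceeds $3/2$.

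In this paper we determine the smoothness that the Bernstein-von Mises theorem really needs, and attain it with a rate-adaptive posterior. The model, the matching criterion and the parameter are those of \citet{bg15}, but the prior is new. The quadratic term is a weighted signed area swept out by the curve. Oscillations that are too weak to be estimated individually still contribute to this area. Our prior learns their local covariance as a function of frequency and position, and the posterior draws then reproduce their area. The construction combines the block priors of \citet{gz} with tree priors in the manner of \citet{cgm}. The lower bounds use the mixture method developed for quadratic functionals by \citet{br88}, \citet{rb90}, \citet{bm} and \citet{el}.

Section 2 gives the notations, the model and the prior. Section 3 states the main results, and Section 4 extends them to non-uniform designs. The theorems are proved in Section 5, using lemmas that are stated and proved in Section 6.

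\section{Notations, model assumption and prior specification}

We write $|\cdot|$ for the Euclidean or Frobenius norm. The symbol $\|\cdot\|$ is the operator norm for a matrix and the $L^2[0,1]$ norm for a function, with inner product $\langle\cdot,\cdot\rangle$. Put
\[
v(t)=t(1-t),\qquad \|g\|_*=\|g\|_\infty+\Big(\int_0^1v|g'|^2\Big)^{1/2},\qquad \langle g,h\rangle_n=\frac1n\sum_{i=1}^ng(x_i)^Th(x_i),
\]
and let $\|\cdot\|_n$ be the seminorm given by $\langle\cdot,\cdot\rangle_n$. The H\"older space on $[0,1]$ is $C^\alpha$. The polynomials of degree less than $k$ form the space $\mathcal P_k$, and $\phi_0,\phi_1,\ldots$ are the orthonormal Legendre polynomials on $[0,1]$ with positive leading coefficients. We write $a_n\lesssim b_n$ for $a_n=O(b_n)$ and $\preceq$ for the order on symmetric matrices. Throughout, $n$ is large and $\ell=\lceil\log n\rceil$.

\medskip\noindent\textit{The model.}
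The data are $Y_i=f_0(x_i)+\varepsilon_i\in\mathbb R^d$, $i=1,\ldots,n$, with law $P_{f_0}$. The errors are i.i.d.\ with mean zero, positive definite covariance $\Sigma_0$ and finite fourth moment. The working model takes them to be $\Nor(0,\Sigma)$ with $\Sigma$ unknown. The design points are deterministic and satisfy, for a constant $C_0$,
\begin{equation}\label{design}
\big|\|g\|_n^2-\|g\|^2\big|\le C_0\frac{k\ell}{\sqrt n}\|g\|^2\qquad\text{for all }g\in\mathcal P_k,\ k\le\sqrt n/\ell .
\end{equation}
Condition \eqref{design} holds if the empirical distribution function of the design is within $O(1/n)$ of the uniform one, as for equispaced points. Indeed, the left side is then $O(n^{-1}\|g\|\|g'\|)$, and $\|g'\|\lesssim k^2\|g\|$ by the $L^2$ Markov inequality. It also holds almost surely for i.i.d.\ uniform points. Since $\sum_{\nu<k}\phi_\nu^2\le k^2$, the matrix Chernoff inequality \citep{tropp} bounds the probability of failure for one $k$, with $C_0=1$, by $2ke^{-\ell^2/3}$.

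Let $\Theta$ be compact and let $F$ be $C^3$ on a neighborhood of $[0,1]\times\mathbb R^d\times\Theta$. Let $w\in C^2$ be nonnegative with $w(0)=w(1)=0$. Following \citet{bg15}, define
\[
R_f(\eta)^2=\int_0^1|f'(t)-F(t,f(t),\eta)|^2w(t)\,dt,\qquad \psi(f)=\arg\min_{\eta\in\Theta}R_f(\eta),
\]
with a measurable choice in case of ties. We write $\theta=\psi(f)$ and $\theta_0=\psi(f_0)$. The function $f_0$ need not solve \eqref{ode}. We call $f_0\in C^1$ \emph{regular} if the minimizer $\theta_0$ is unique and interior and $J=\frac12\nabla^2R_{f_0}^2(\theta_0)$ is nonsingular. These are the identifiability conditions of \citet{bg15}.

For regular $f_0$, let $G_a(t,y)\in\mathbb R^d$, $a=1,\ldots,p$, be the columns of $w(t)\,\partial_\theta F(t,y,\theta_0)J^{-1}$. Define
\[
\Omega_a(t,y)=\big(\partial_{y_j}G_{al}-\partial_{y_l}G_{aj}\big)_{j,l=1}^d,\qquad
b_a(t,y)=-\partial_tG_a(t,y)-\nabla_y\{G_a(t,y)^TF(t,y,\theta_0)\}.
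\]
We abbreviate $\Omega_a(t)=\Omega_a(t,f_0(t))$ and $b_a(t)=b_a(t,f_0(t))$. Let $A(t)$ be the $p\times d$ matrix with rows $\{\Omega_a(t)f_0'(t)+b_a(t)\}^T$. It is the matrix $A(t)$ of \citet{bg15}, written in another form.

We call $f_0$ \emph{curl-free} if $\Omega_a(t)=0$ for all $a$ and $t$. This is automatic when $d=1$, or when each $\partial_{\theta_a}F$ is a gradient in $y$. It fails for the Lotka-Volterra system with positive populations and $w\not\equiv0$, because $\partial_{\theta_2}F=(-y_1y_2,0)^T$ has curl $y_1$.

\medskip\noindent\textit{A tree prior for matrices.}
Consider an $r\times2d$ matrix $B$ whose rows are divided equally among the $4^m$ squares of a $2^m\times2^m$ grid. We call these squares \emph{tiles}. A \emph{cell} $c$ of depth $j(c)=j\le m$ is one of the $4^j$ dyadic squares of the grid. Its $r_c=r4^{-j}$ rows form the submatrix $B_c$. A \emph{tree} is a partition of the grid into cells, called its leaves.

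The prior $\mathcal T(r,m)$ first chooses either the null configuration $B=0$, with weight $1$, or a tree, with weight
\[
\prod_{\text{leaves }c}\exp\{-\lambda\ell4^{j(c)}\}.
\]
Here $\lambda$ is a sufficiently large constant depending only on $d$. Given a tree, each leaf independently receives a symmetric matrix $T_c$, uniform on $\{0\preceq T\preceq nI\}$. The rows of $B_c$ are then i.i.d.\ $\Nor(0,T_c)$.

\medskip\noindent\textit{The prior for $f$.}
Let $k_0=2^{\lceil\sqrt{\log n}\rceil}$ and let $K$ be the largest power of two not exceeding $\sqrt n/\ell^2$. Note that $k_0=n^{o(1)}$ and that $k_0$ grows faster than every power of $\ell$. Divide the degrees $\nu<K$ into the initial block $[0,k_0)$ and the \emph{levels} $[k,2k)$, $k=k_0,2k_0,\ldots,K/2$. Sums over $k$ will run over these values.

In each block, subtract from the $\phi_\nu$ their $\langle\cdot,\cdot\rangle_n$-projections on the span of the earlier blocks. Then multiply the resulting vector of functions by the inverse square root of its empirical Gram matrix. This gives a basis $(\tilde\phi_\nu)_{\nu<K}$ of $\mathcal P_K$ which is orthonormal for $\langle\cdot,\cdot\rangle_n$. We set
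\[
f=n^{-1/2}\,\Sigma^{1/2}\sum_{\nu<K}\beta_\nu\tilde\phi_\nu,\qquad\beta_\nu\in\mathbb R^d .
\]

The coefficients of level $k$ are rearranged by an orthogonal transformation, in three steps. Let $M=2^m$ be the largest power of two with $M^4\le k/\ell$, and let $N=k/M$.
\begin{enumerate}
\item Divide $[k,2k)$ into $M$ consecutive \emph{windows} $I=[\nu_I,\nu_I+N)$. In each window form
\[
\hat\beta_I(\omega)=N^{-1/2}\sum_{\mu=0}^{N-1}\beta_{\nu_I+\mu}e^{\ii\mu\omega},\qquad \omega=\frac\pi N,\frac{3\pi}N,\ldots,\frac{(N-1)\pi}N .
\]
Each pair $(I,\omega)$ gives a row $\sqrt2\,(\mathrm{Re}\,\hat\beta_I(\omega)^T,\mathrm{Im}\,\hat\beta_I(\omega)^T)$ of length $2d$.
\item Assign to tile $(j_1,j_2)$ the $k/(2M^2)$ rows from the $j_1$th window with $\omega$ in $((j_2-1)\pi/M,\,j_2\pi/M)$.
\item Multiply the matrix of rows in each tile on the left by a fixed orthogonal matrix. Its first $\ell$ rows are chosen to span the polynomials in $\omega$ of degree less than $\ell$, evaluated at the frequencies of the tile.
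\end{enumerate}
The first $\ell$ rows of all the tiles form the \emph{trend matrix} of the level, which gets the prior $\mathcal T(\ell M^2,0)$. The remaining rows form the \emph{main matrix}. It has $r=k/2-\ell M^2\in[k/4,k/2]$ rows, keeps its division into tiles, and gets the prior $\mathcal T(r,m)$.

Finally, $\beta_\nu\sim\Nor(0,nI)$ for $\nu<k_0$, and $\Sigma$ has a fixed inverse Wishart prior. All these components are independent. The posterior $\Pi(\cdot\mid Y)$ is computed from the working likelihood, and it induces a posterior for $\theta$ through $\psi$. The prior does not involve $F$, $w$ or the smoothness of $f_0$.

\section{Main results}

For regular $f_0$ put
\[
\Delta_n=\frac1{\sqrt n}\sum_{i=1}^nA(x_i)\varepsilon_i,\qquad V=\int_0^1A(t)\Sigma_0A(t)^T\,dt .
\]

\begin{theorem}\label{t1}
Let $f_0\in C^\alpha$ be regular and let $V$ be nonsingular. Suppose that $\alpha>5/4$, or that $\alpha>1$ and $f_0$ is curl-free. Then
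\begin{equation}\label{bvm}
\big\|\Pi\big(\sqrt n(\theta-\theta_0)\in\cdot\mid Y\big)-\Nor(\Delta_n,V)\big\|_{TV}\to0
\end{equation}
in $P_{f_0}$-probability, and $\Delta_n$ converges in distribution to $\Nor(0,V)$.
\end{theorem}

\begin{remark}
Equal tailed credible intervals for the coordinates of $\theta$ therefore have asymptotically exact coverage. As the prior does not involve $F$, one posterior sample of curves can be used for any ODE satisfying the assumptions.
\end{remark}

\begin{remark}
Theorem \ref{t1} replaces the condition $f_0\in C^5$ of \citet{bg15} by $\alpha>5/4$, and there is no number of knots to choose. The whole error covariance matrix may be unknown. On the other hand, \eqref{design} is more restrictive than their design condition, and we assume that $F$ is $C^3$ jointly in its arguments and that $w$ is $C^2$.
\end{remark}

The next theorem shows that the posterior is not undersmoothed, and gives the rate for $\theta$ below the threshold. Write
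\[
\delta_n=n^{-\alpha/(2\alpha+1)},\qquad\delta_n'=n^{-(\alpha-1)/(2\alpha+1)},\qquad\gamma=\frac{4\alpha-2}{4\alpha+1}.
\]
Let $\rho_n=(\sqrt{\log n}/n)^\gamma$ if $\alpha<5/4$, and $\rho_n=(\log n)^{5/4}n^{-1/2}$ if $\alpha=5/4$.

\begin{theorem}\label{t2}
Let $\alpha>1$ and let $\mathcal F$ be a bounded subset of $C^\alpha$.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that
\[
\sup_{f_0\in\mathcal F}\E_{f_0}\Pi\big(\|f-f_0\|>C\delta_n\ \text{ or }\ \|f-f_0\|_*>C\delta_n'\mid Y\big)\to0 .
\]
\item[(b)] If $\alpha\le5/4$ and the closure of $\mathcal F$ in $C^1$ consists of regular functions, there is a constant $C$ such that
\[
\sup_{f_0\in\mathcal F}\E_{f_0}\Pi\big(|\theta-\theta_0|>C\rho_n\mid Y\big)\to0 .
\]
\end{enumerate}
\end{theorem}

The rates in (a) are the minimax rates for $f$ and $f'$ \citep{stone}, with no logarithmic loss. The following lower bounds apply to all estimators and all designs.

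\begin{theorem}\label{t3}
Let the errors be $\Nor(0,I)$ and let $1<\alpha\le5/4$. Let $f_*\in C^\alpha$ be regular and not curl-free, and let $\mathcal F$ be a $C^\alpha$ ball around $f_*$ of any sufficiently small radius.
\begin{enumerate}
\item[(a)] For some $c>0$,
\[
\liminf_{n\to\infty}\ \inf_{\hat\theta_n}\ \sup_{f_0\in\mathcal F}P_{f_0}\big(|\hat\theta_n-\psi(f_0)|\ge cn^{-\gamma}\big)>0 .
\]
\item[(b)] Let $\alpha<5/4$. Suppose that $P_{f_*}(|\hat\theta_n-\psi(f_*)|>n^{-\gamma})=O(n^{-\epsilon})$ for some $\epsilon>0$. Then for some $c>0$,
\[
\sup_{f_0\in\mathcal F}P_{f_0}\big(|\hat\theta_n-\psi(f_0)|\ge c\rho_n\big)\to1 .
\]
\item[(c)] Let $\alpha=5/4$. No sequence of estimators satisfies $\sqrt n(\hat\theta_n-\psi(f_0))=\Delta_n+o_{P_{f_0}}(1)$ at every $f_0\in\mathcal F$. In particular, no sequence of priors satisfies \eqref{bvm} at every $f_0\in\mathcal F$.
\end{enumerate}
\end{theorem}

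\begin{remark}
Part (c) does not ask for uniformity in $f_0$. Together with Theorem \ref{t1}, it shows that when the curl does not vanish, a prior satisfying \eqref{bvm} throughout small $C^\alpha$ balls exists if and only if $\alpha>5/4$.
\end{remark}

\begin{remark}
The hypothesis of (b) holds for any estimator whose mean absolute error at the single point $f_*$ is $O(n^{-1/2})$. It also holds for the coordinatewise median of our posterior whenever $f_*\in C^{\alpha'}$ for some $\alpha'>\alpha$; see the end of the proof of Theorem \ref{t2}. In this sense $\rho_n$ is the exact adaptive rate for $\alpha<5/4$, including the logarithm. An analogous logarithm was found for $\int f^2$ by \citet{el}. At $\alpha=5/4$ we have not determined the best logarithmic factor.
\end{remark}

\section{Extension}

Non-uniform designs can be handled by a change of time. Let $Q$ be a distribution function on $[0,1]$ with a positive, infinitely differentiable density. Suppose that the points $Q(x_i)$, instead of the $x_i$, satisfy \eqref{design}. Give $f\circ Q^{-1}$ the prior of Section 2, built on these points.

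\begin{theorem}\label{t4}
In this setting Theorems \ref{t1} and \ref{t2} hold with
\[
\Delta_n=\frac1{\sqrt n}\sum_{i=1}^n\frac{A(x_i)\varepsilon_i}{Q'(x_i)},\qquad V=\int_0^1\frac{A(t)\Sigma_0A(t)^T}{Q'(t)}\,dt .
\]
\end{theorem}

\section{Proofs}

We first fix the notation used here and in Section 6. Let $U$ be the linear map with $U\phi_\nu=\tilde\phi_\nu$, and let $P_k$ be the $\langle\cdot,\cdot\rangle_n$-projection on $\mathcal P_k$. Put
\[
y_\nu=n^{-1/2}\Sigma^{-1/2}\sum_{i}\tilde\phi_\nu(x_i)Y_i=\beta_{0\nu}+z_\nu ,
\]
where $\beta_{0\nu}$ and $z_\nu$ are the contributions of $f_0$ and of the errors. Given $\Sigma$, the likelihood is proportional to $\exp(-\frac12\sum_\nu|y_\nu-\beta_\nu|^2)$. Hence the initial block and all the trend and main matrices are conditionally independent under the posterior. For $\nu<k_0$,
\begin{equation}\label{low}
\beta_\nu-\beta_{0\nu}=z_\nu-\frac{y_\nu}{n+1}+\Big(\frac n{n+1}\Big)^{1/2}\zeta_\nu ,
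\end{equation}
where the $\zeta_\nu$ are independent standard normal vectors.

Let $g=n^{-1/2}\Sigma^{1/2}\sum_\nu\beta_\nu\phi_\nu$, and define $g_0$ in the same way from the $\beta_{0\nu}$. Then $f=Ug$ and $P_Kf_0=Ug_0$. Write
\[
e=f-f_0,\qquad u=g-g_0,\qquad s=g+g_0,\qquad\kappa_k=\min\{k^{-\alpha},\,(k\ell)^{1/4}n^{-1/2}\}.
\]
A subscript $\circ$ or $k$ denotes the part of a Legendre expansion in the initial block or in level $k$. The orthogonal projection of $u_k$ on the trend coordinates is $u_k^{\mathrm{tr}}$. Let
\[
\mathcal N=\{\Sigma:\ \|\Sigma_0^{1/2}\Sigma^{-1}\Sigma_0^{1/2}-I\|\le K^{-1/2}\}.
\]
A statement holds \emph{with high posterior probability} if, on the event $\mathcal E_n$ of Lemma \ref{noise}, its posterior probability is at least $1-o(1)$ uniformly. All constants are uniform over the sets $\mathcal F$ of Theorem \ref{t2}.

\begin{proof}[Proof of Theorem \ref{t1}]
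\emph{Linearization.} We show that for every $\alpha>1$, with high posterior probability,
\begin{equation}\label{lin}
\theta-\theta_0=\int Au_\circ+O\Big(\sum_kk^{1-\alpha}\kappa_k\Big)+o(n^{-1/2}),
\end{equation}
and that the middle term is absent if $f_0$ is curl-free. We work on the set where the bounds of Lemma \ref{levels} hold.

Let $\mathcal B_a(h_1,h_2)=\int h_1^T\Omega_ah_2'$. The function $\Omega_a$ is Lipschitz and vanishes at $0$ and $1$. Therefore, directly and after an integration by parts,
\[
|\mathcal B_a(h_1,h_2)|\lesssim\min\{\|h_1\|\|h_2\|_*,\ \|h_1\|_*\|h_2\|\}.
\]
Since $\delta_n=o(n^{-1/3})$ and $\delta_n'\to0$, the remainder $\|e\|^2+(\|e\|\|e\|_*)^{3/2}$ in Lemma \ref{expand} is $o(n^{-1/2})$. The main term in that lemma is $\langle e,b_a\rangle+\frac12\mathcal B_a(e,f+f_0)$. As $\|e-u\|=o(n^{-1/2})$, we may replace $e$ by $u=u_\circ+\sum_ku_k$ in the first arguments.

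The initial block contributes the $a$th coordinate of $\int Au_\circ$, plus $\frac12\mathcal B_a(u_\circ,e)$. The latter is $O(\delta_n'\sqrt{k_0\ell/n})=o(n^{-1/2})$. In the terms $\mathcal B_a(u_k,f+f_0)$ we may replace $f+f_0$ by $s$, at a total cost of order
\[
\sum_kk\|u_k\|\cdot\|f+f_0-s\|\lesssim\delta_n'k_0\ell/\sqrt n=o(n^{-1/2}).
\]
The function $b_a$ is Lipschitz and $u_k\perp\mathcal P_k$, so Jackson's theorem gives $|\langle u_k,b_a\rangle|\lesssim\|u_k\|/k$. By Lemma \ref{area}, $|\mathcal B_a(u_k,s)|\lesssim k^{1-\alpha}\kappa_k+\|u_k\|/k$. Also $\sum_k\|u_k\|/k\lesssim(nk_0)^{-1/2}$. Finally, the factor $I+O(\delta_n')$ in Lemma \ref{expand} changes $\int Au_\circ$ by $o(n^{-1/2})$. This proves \eqref{lin}.

If $\alpha>5/4$, the sum in \eqref{lin} is $O(\ell^{1/4}k_0^{5/4-\alpha}n^{-1/2})=o(n^{-1/2})$. So in both cases of the theorem, $\sqrt n(\theta-\theta_0)=\sqrt n\int Au_\circ+o(1)$ with high posterior probability.

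\emph{The linear term.} Let $A_\nu=\int A\phi_\nu$ and $V_n=\sum_{\nu<k_0}A_\nu\Sigma A_\nu^T$. Then $V_n\to V$ uniformly over $\Sigma\in\mathcal N$. Put $\xi=V_n^{-1/2}\sum_{\nu<k_0}A_\nu\Sigma^{1/2}\zeta_\nu$, which is standard normal in $\mathbb R^p$. On $\mathcal E_n$ and for $\Sigma\in\mathcal N$ we have $\sum_\nu|y_\nu|^2\lesssim n$, so \eqref{low} gives
\begin{equation}\label{gauss}
\sqrt n\int Au_\circ=\mu_n+\Big(\frac n{n+1}\Big)^{1/2}V_n^{1/2}\xi+O(n^{-1/2}),\qquad\mu_n=\frac1{\sqrt n}\sum_i(UA_\circ)(x_i)\,\varepsilon_i .
\end{equation}
If a fixed polynomial $\pi$ satisfies $\|A-\pi\|_\infty\le\epsilon$, then \eqref{design} and Lemma \ref{poly} give $\|UA_\circ-\pi\|_n\lesssim\epsilon+o(1)$. Since $A$ is continuous, it follows that $\|UA_\circ-A\|_n\to0$. Hence $\mu_n-\Delta_n\to0$ in probability. By \eqref{design}, the empirical distribution of the design converges weakly to the uniform one, and the Lindeberg theorem gives the limit law of $\Delta_n$.

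\emph{Total variation.} Let $Z=\sqrt n(\theta-\theta_0)-\Delta_n$. We have shown that for some $\epsilon_n\to0$, on events of probability tending to one, the set
\[
\mathcal G=\{\Sigma\in\mathcal N,\ \|e\|_*\le C\delta_n',\ |Z-V^{1/2}\xi|\le\epsilon_n\}
\]
has posterior probability tending to one. Let $\chi$ consist of $\Sigma$, the coefficients of all the levels, and the residual of $(\zeta_\nu)$ after regression on $\xi$. Under the posterior, $\xi$ is independent of $\chi$, and
\[
f=f_\chi+(n+1)^{-1/2}h_n\xi,\qquad h_n=\sum_{\nu<k_0}\tilde\phi_\nu\,\Sigma A_\nu^TV_n^{-1/2},
\]
where $f_\chi$ depends only on $\chi$ and the data. For $\Sigma\in\mathcal N$, Lemma \ref{poly} gives $\|h_n\|_*\lesssim k_0$ and $\int Ah_n=V^{1/2}+o(1)$.

Call $\chi$ good if $(\chi,\xi)\in\mathcal G$ for some $\xi$ with $|\xi|\le1$. By independence, $\chi$ is good with posterior probability tending to one. Fix $L\ge1$. For good $\chi$ we have $\|e\|_*\lesssim\delta_n'$ on the whole ball $|\xi|\le L$. By Lemma \ref{expand}, on this ball
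\[
\partial Z/\partial\xi=V^{1/2}+o(1)+O(\delta_n'k_0)=V^{1/2}+o(1).
\]
Thus the map $\xi\mapsto Z$ converges to $\xi\mapsto V^{1/2}\xi$ in $C^1$ on the ball, uniformly over good $\chi$. In particular it is eventually injective there. The change of variables formula and Scheff\'e's lemma show that the law of $Z$ given $\chi$ is within $o(1)+2P(|\xi|>L)$ of $\Nor(0,V)$ in total variation. Integrating over $\chi$ and letting $L\to\infty$ proves \eqref{bvm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part (a) follows from Lemmas \ref{noise} and \ref{levels}. For (b) we use \eqref{lin}, whose proof did not require $V$ to be nonsingular.

Let $\alpha<5/4$. The two terms defining $\kappa_k$ are equal at $k_*=(n/\sqrt\ell)^{2/(4\alpha+1)}$. The summands $k^{1-\alpha}\kappa_k$ increase geometrically up to $k_*$ and decrease geometrically afterwards. So their sum is $O(k_*^{1-2\alpha})=O(\rho_n)$. Moreover $|\int Au_\circ|\lesssim\sqrt{k_0\ell/n}=o(\rho_n)$.

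Let $\alpha=5/4$. There are $O(\ell)$ summands, each at most $\ell^{1/4}n^{-1/2}$. Given $\Sigma\in\mathcal N$, the variable $\sqrt n\int Au_\circ$ is normal with mean $\mu_n+O(n^{-1/2})$ and bounded covariance, as in \eqref{gauss}. Since $\E_{f_0}|\mu_n|^2\lesssim1$, this term is negligible as well.

For $\alpha<5/4$ the argument used only the event $\mathcal E_n$. With normal errors, the posterior median is therefore within $C\rho_n$ of $\theta_0$ except with probability $O(n^{-1/9})$. Applied with a slightly larger exponent, this gives the claim in Remark 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Here $\Omega_a$ and $A$ are computed at $f_*$. After relabelling coordinates, there are an index $a$ and an interval on which the $(1,2)$ entry of $\Omega_a(t)$ is bounded below by a positive constant. Let $k=k_n\to\infty$. Divide the interval into $2k$ equal open pieces, and keep $k$ pieces that contain at most $n/k$ design points each.

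Fix a nonzero smooth function $\varphi$ with support in $(0,1)$. Let $h_1,\ldots,h_k$ be the copies of $c_0k^{-\alpha}(\varphi',\varphi,0,\ldots,0)^T$ carried to these pieces by increasing affine changes of time. Put $h_\xi=\sum_j\xi_jh_j$ with independent random signs $\xi_j$. For small $c_0$, the function $f_*+h_\xi$ lies in the interior of $\mathcal F$.

We have $\int(\varphi'^2-\varphi\varphi'')=2\int\varphi'^2>0$. Hence $\int h_\xi^T\Omega_ah_\xi'$ is at least a positive multiple of $k^{1-2\alpha}$, and the corresponding integrals for the other indices are $O(k^{1-2\alpha})$. The linear term satisfies $\E|\int Ah_\xi|^2\lesssim k^{-1-2\alpha}=o(k^{2-4\alpha})$. The remainder in Lemma \ref{expand} is $o(k^{1-2\alpha})$. So there is $c_1>0$, not depending on the sequence $k_n$, such that
\begin{equation}\label{sep}
|\psi(f_*+h_\xi)-\psi(f_*)|\ge2c_1k^{1-2\alpha}
\end{equation}
with probability tending to one.

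Let $\bar P$ be the average of $P_{f_*+h_\xi}$ over $\xi$. Then
\[
\E_{f_*}\Big(\frac{d\bar P}{dP_{f_*}}\Big)^2=\prod_{j=1}^k\cosh\big(n\|h_j\|_n^2\big)\le\exp\big(Cn^2k^{-4\alpha-1}\big).
\]
Consequently, for every event $\mathcal A$,
\begin{equation}\label{chi}
\bar P(\mathcal A)^2\le P_{f_*}(\mathcal A)\exp\big(Cn^2k^{-4\alpha-1}\big).
\end{equation}
Take $\mathcal A=\{|\hat\theta_n-\psi(f_*)|\ge c_1k^{1-2\alpha}\}$. Outside $\mathcal A$, and when \eqref{sep} holds, the error in estimating $\psi(f_*+h_\xi)$ is at least $c_1k^{1-2\alpha}$.

For (a), take $k=\lceil n^{2/(4\alpha+1)}\rceil$. By \eqref{chi}, either $P_{f_*}(\mathcal A)\ge e^{-C}/4$ or $\bar P(\mathcal A)\le1/2$. Each alternative gives the assertion.

For (b), take $k=\lceil C'(n/\sqrt{\log n})^{2/(4\alpha+1)}\rceil$, with $C'$ so large that the exponential in \eqref{chi} is at most $n^{\epsilon/2}$. Then $k^{1-2\alpha}$ is of order $\rho_n\gg n^{-\gamma}$. Thus $P_{f_*}(\mathcal A)=O(n^{-\epsilon})$ and $\bar P(\mathcal A)\to0$, as required.

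For (c), suppose that such estimators exist. As the radius is small, every member of $\mathcal F$ is regular and not curl-free. For $L=1,2,\ldots$ let $\mathcal O_L$ be the set of $f$ in the interior of $\mathcal F$ such that
\[
P_f\big(\sqrt n|\hat\theta_n-\psi(f)|>L\big)>1/2\quad\text{for some }n .
\]
This set is open in $C^{5/4}$, because $\psi$ is continuous and $f\mapsto P_f$ is continuous in total variation for each $n$.

To show that $\mathcal O_L$ is dense, apply the construction above with an arbitrary interior point as $f_*$ and an arbitrarily small $c_0$. Take $k=\lceil\tau n^{1/3}\rceil$ with $\tau>0$ fixed. By \eqref{chi}, $\bar P$ is contiguous to $P_{f_*}$. Hence under $\bar P$,
\[
\sqrt n(\hat\theta_n-\psi(f_*))=\frac1{\sqrt n}\sum_iA(x_i)\varepsilon_i+\frac1{\sqrt n}\sum_iA(x_i)h_\xi(x_i)+o_{\bar P}(1).
\]
The second term has second moment $O(nk^{-7/2})\to0$. So the left side is at most $C''$ in norm with probability at least $3/4-o(1)$, where $C''$ does not depend on $\tau$. By \eqref{sep}, the rescaled target has moved by at least $2c_1\tau^{-3/2}-o(1)$. This exceeds $L+C''$ if $\tau$ is small. Thus $f_*+h_\xi\in\mathcal O_L$ for some $n$ and $\xi$, which proves density.

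By Baire's theorem some $f$ belongs to every $\mathcal O_L$. At this $f$ the sequence $\sqrt n(\hat\theta_n-\psi(f))$ is not tight, a contradiction. The last assertion follows because \eqref{bvm} implies the stated expansion for the coordinatewise posterior median.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Use $Q(t)$ as the time variable, and replace $F$ by $F/Q'$ and $w$ by $wQ'$. The criterion $R_f$ is unchanged, and hence so are $\psi$, $J$, $G_a$ and $\Omega_a$. The matrix $A$ represents the derivative of $\psi$ by Lemma \ref{expand}, so it becomes $A/Q'$. The norms and H\"older classes in the two time variables are equivalent. Now apply Theorems \ref{t1} and \ref{t2}.
\end{proof}

\section{Appendix}

The first lemma expands $\psi$ to second order.

\begin{lemma}\label{expand}
The regular functions form an open subset of $C^1$. Uniformly for $f_0$ in a compact subset of it, the following holds when $f\in C^1$ and $e=f-f_0$ has sufficiently small norm $\|e\|_*$. The minimizer $\psi(f)$ is unique, and $\psi$ is continuously differentiable near $f$ for $\|\cdot\|_*$, with
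\[
\Big|\psi'(f)h-\int Ah\Big|\lesssim\|e\|_*\|h\|_* .
\]
Moreover,
\[
\psi(f)-\theta_0=\{I+O(\|e\|_*)\}\big\{\mathcal Q+O\big(\|e\|^2+(\|e\|\|e\|_*)^{3/2}\big)\big\},\qquad
\mathcal Q_a=\int e^Tb_a+\frac12\int e^T\Omega_a(f+f_0)' .
\]
\end{lemma}

\begin{proof}
Let
\[
\Psi(f,\eta)=-\tfrac12\nabla R_f^2(\eta)=\int w\,\partial_\theta F(t,f,\eta)^T\{f'-F(t,f,\eta)\}\,dt .
\]
Since $w\lesssim v$, we have $\int w|h'|\lesssim\|h\|_*$. As $F$ is $C^3$, the maps $R_f^2(\eta)-\int w|f'|^2$, $\Psi$, $\partial_\eta\Psi$ and $\partial_f\Psi$ are locally Lipschitz in $(f,\eta)$ for $\|\cdot\|_*$. The minimum of $R_{f_0}$ is well separated because $\Theta$ is compact, and $J$ is positive definite. So for small $\|e\|_*$ all minimizers of $R_f^2$ lie in a small ball on which this function is strongly convex. This gives uniqueness, openness and $|\psi(f)-\theta_0|\lesssim\|e\|_*$. Uniformity follows by compactness.

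Put $\Phi(f)=J^{-1}\Psi(f,\theta_0)$. The implicit function theorem gives differentiability and
\[
\psi'(f)h=\Phi'(f_0)h+O(\|e\|_*\|h\|_*),\qquad\psi(f)-\theta_0=\{I+O(\|e\|_*)\}\Phi(f).
\]
Now $\Phi_a(f)=\int G_a(t,f)^T\{f'-F(t,f,\theta_0)\}$, and $G_a$ vanishes at $t=0$ and $t=1$. Differentiation and an integration by parts yield
\[
\Phi_a'(f)h=\int h^T\{\Omega_a(t,f)f'+b_a(t,f)\}\,dt .
\]
In particular $\Phi'(f_0)h=\int Ah$.

Integrate this formula along $f_0+\tau e$, $0\le\tau\le1$, with $h=e$, and use $\Phi(f_0)=0$. Replacing the argument $f_0+\tau e$ of $\Omega_a$ and $b_a$ by $f_0$ changes them by $O(v|e|)$ and $O(|e|)$ respectively. Since $f_0'$ is bounded, we obtain
\[
\Phi(f)=\mathcal Q+O\Big(\|e\|^2+\int v|e|^2|e'|\Big).
\]
Finally $\sup v|e|^2\le\int|(v|e|^2)'|\lesssim\|e\|\|e\|_*$, so the Cauchy-Schwarz inequality bounds the last integral by a multiple of $(\|e\|\|e\|_*)^{3/2}$.
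\end{proof}

We use Jackson's theorem in the following form. A function in $C^\alpha$ is within $O(k^{-\alpha})$ of $\mathcal P_k$ in the uniform norm, and a Lipschitz function is within $O(1/k)$. We also use the classical facts \citep{szego}
\begin{equation}\label{leg}
\phi_\nu^2\le2\nu+1,\qquad\phi_\nu^2\lesssim v^{-1/2},\qquad-(v\phi_\nu')'=\nu(\nu+1)\phi_\nu .
\end{equation}

\begin{lemma}\label{poly}
\begin{enumerate}
\item[(a)] If $h\in\mathcal P_k$, then $\|h\|_*\le2k\|h\|$.
\item[(b)] If $h$ belongs to level $k$, or to the initial block with $k=k_0$, then $\|Uh-h\|\lesssim k\ell n^{-1/2}\|h\|$.
\item[(c)] If $f_0\in C^\alpha$ with $\alpha>1$, then $\|g_{0,\circ}\|\lesssim1$, $\|g_{0,k}\|\lesssim k^{-\alpha}$, $\|f_0-P_Kf_0\|\lesssim K^{-\alpha}=o(n^{-1/2})$ and $\|f_0-P_Kf_0\|_*\lesssim K^{1-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the first and third facts in \eqref{leg}.

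For (b), note that by \eqref{design} the norms $\|\cdot\|$ and $\|\cdot\|_n$ are equivalent on $\mathcal P_{2K}$. If $h$ is in level $k$, then $\langle h,P_kh\rangle=0$. Hence $\|P_kh\|_n^2=\langle h,P_kh\rangle_n\lesssim k\ell n^{-1/2}\|h\|\|P_kh\|$. So the projections that are subtracted have relative size $O(k\ell n^{-1/2})$, and the Gram matrix that is inverted is $I+O(k\ell n^{-1/2})$. The initial block needs only the last observation.

For (c), let $\pi_k\in\mathcal P_k$ be the approximation of $f_0$ in Jackson's theorem. Then $\|g_{0,\circ}\|\le\|f_0\|_n$ and $\|g_{0,k}\|\le\|f_0-P_kf_0\|_n\le\|f_0-\pi_k\|_\infty$. Write
\[
f_0-P_Kf_0=\sum_{j\ge0}(\pi_{2^{j+1}K}-\pi_{2^jK})-P_K(f_0-\pi_K)
\]
and apply (a) to each term.
\end{proof}

We apply the rearrangement of Section 2 also to $(y_\nu)$, $(\beta_{0\nu})$ and $(z_\nu)$. The submatrices belonging to a cell $c$ are written $y_c=B_{0c}+z_c$.

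\begin{lemma}\label{noise}
There are a constant $C_1$, depending only on $d$, and events $\mathcal E_n$ with the following properties. The probability of $\mathcal E_n^c$ is $O(1/\ell)$, and it is $O(n^{-1/9})$ for normal errors. On $\mathcal E_n$ we have $\|n^{-1}\sum_i\varepsilon_i\varepsilon_i^T-\Sigma_0\|\le n^{-1/3}$. Also, on $\mathcal E_n$ and for all $\Sigma\in\mathcal N$, we have $|z_\nu|\le C_1\sqrt\ell$ for $\nu<k_0$, and every cell of every trend or main matrix satisfies
\begin{equation}\label{good}
\|z_c^Tz_c-r_cI\|\le C_1\sqrt{\ell r_c},\qquad|z_c^TB_{0c}x|\le C_1\sqrt\ell\,|B_{0c}x|\quad\text{for all }x\in\mathbb R^{2d}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound fails with probability $O(n^{-1/3})$, by Chebyshev's inequality. Passing from $\Sigma_0$ to $\Sigma\in\mathcal N$ multiplies $z_c$ and $B_{0c}$ on the right by a matrix $O$ with $\|O^TO-I\|\le K^{-1/2}\le r_c^{-1/2}$. This only changes $C_1$. We may thus take $\Sigma=\Sigma_0$ and standardize the errors to have identity covariance.

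Stack the errors in a vector $\varepsilon\in\mathbb R^{nd}$. The entries of the $z_\nu$, $\nu<k_0$, and of the rearranged noise matrices are then $o^T\varepsilon$, where $o=(o_1,\ldots,o_n)$, $o_i\in\mathbb R^d$, runs through an orthonormal system. Over all the vectors up to and including level $k$, the sum of $|o_i|^2$ is
\[
\frac dn\sum_{\nu<2k}\tilde\phi_\nu(x_i)^2\le h_{ik}:=\frac{2d}n\sum_{\nu<2k}\phi_\nu(x_i)^2 .
\]
The inequality holds because the two sums of squares are the suprema of $h(x_i)^2/\|h\|_n^2$ and $h(x_i)^2/\|h\|^2$ over real $h\in\mathcal P_{2k}$. By \eqref{leg}, $\int\phi_\nu^4\lesssim\log(\nu+2)$. Applying \eqref{design} to the $\phi_\nu$ and to $\sum_{\nu<2k}\phi_\nu^2$ gives
\begin{equation}\label{lev}
\sum_ih_{ik}\lesssim k,\qquad\sum_ih_{ik}^2\lesssim k^2\ell/n .
\end{equation}

\emph{Linear forms.} Choose an orthonormal basis of the column space of each $B_{0c}$. The bound on $z_\nu$ and the second part of \eqref{good} then reduce to bounds on $O(n)$ variables $o^T\varepsilon$, with $|o|=1$ and $|o_i|^2\le h_i:=h_{i,K/2}$. For normal errors the Gaussian tail bound suffices.

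In general, let $\mathcal A_i=\{h_i|\varepsilon_i|^2\le1/\ell\}$. By \eqref{lev}, $\sum_iP(\mathcal A_i^c)\lesssim\ell^2\sum_ih_i^2\lesssim1/\ell$. The variables $o_i^T\varepsilon_i1_{\mathcal A_i}$ are bounded by $\ell^{-1/2}$, and their variances sum to at most one. The sum of their means is at most $\{\sum_iP(\mathcal A_i^c)\}^{1/2}$ in absolute value, by the Cauchy-Schwarz inequality. Bernstein's inequality bounds their sum by an absolute constant times $\sqrt\ell$, except with probability $n^{-3}$. A union bound completes this part.

\emph{Quadratic forms.} Let $c$ be a cell in level $k$; note that $r_c\gtrsim\sqrt{k\ell}$. Let $h_{ic}$ be the sum of $|o_i|^2$ over the vectors belonging to $c$. An entry of $z_c^Tz_c-r_cI$ has the form $\varepsilon^TH\varepsilon-\tr H$, where $H$ is symmetric, $\|H\|\le1$, $|H|^2\le r_c$, and the range of $H$ lies in the span of those vectors. Its $d\times d$ blocks therefore satisfy $\|H_{ii}\|\le h_{ic}$ and $\sum_{i'}|H_{ii'}|^2\le h_{ic}$. By Chebyshev's inequality, the centered diagonal part exceeds $\sqrt{r_c}$ in absolute value with probability $O(\sum_ih_{ic}^2/r_c)$.

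Let $W=r_c^{-1/2}\sum_{i\ne i'}\varepsilon_i^TH_{ii'}\varepsilon_{i'}$. For normal errors, the Hanson-Wright inequality gives $P(|W|>C\sqrt\ell)\le n^{-3}$ with an absolute constant $C$. For general errors we use Lindeberg's replacement method, as in \citet{rotar}. Take a function $\varphi$ with bounded third derivative, lying between the indicators of $\{|x|>C\sqrt\ell+1\}$ and $\{|x|>C\sqrt\ell\}$. Replace the $\varepsilon_i$ by standard normal vectors one at a time. The variable $W$ is affine in $\varepsilon_i$, with a coefficient whose fourth moment is $O((h_{ic}/r_c)^2)$. By Taylor's formula, the $i$th replacement changes $\E\varphi(W)$ by $O((h_{ic}/r_c)^{3/2})$. Hence
\[
P(|W|>C\sqrt\ell+1)\le n^{-3}+O\Big(\sum_i(h_{ic}/r_c)^{3/2}\Big).
\]
For the cells of one depth in one matrix, $\sum_ch_{ic}\le h_{ik}$. By \eqref{lev} and the Cauchy-Schwarz inequality, their failure probabilities add up to at most a multiple of
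\[
n^{-2}+k^{-1/2}\sum_ih_{ik}^2+k^{-3/4}\sum_ih_{ik}^{3/2}\lesssim n^{-2}+\frac{k^{3/2}\ell}n+k^{3/4}\sqrt{\frac\ell n}\lesssim n^{-1/8}.
\]
There are $O(\ell^2)$ choices of the matrix and the depth, so the proof is complete.
\end{proof}

\begin{lemma}\label{sigma}
If $f_0\in C^\alpha$ with $\alpha>1$, then $\Sigma\in\mathcal N$ with high posterior probability.
\end{lemma}

\begin{proof}
Let $S$ be the matrix of residual sums of squares and products after least squares projection on $\mathcal P_K$. On $\mathcal E_n$, the projection of the errors has squared length $O(K)$ by Lemma \ref{noise}. The residual vector of $f_0$ has length $O(\sqrt nK^{-\alpha})=o(1)$. So $S/n=\Sigma_0+O(n^{-1/3})$.

The posterior of $\Sigma$ is proportional to an inverse Wishart law multiplied by
\[
m(\Sigma)=\int\exp\Big(-\frac12\sum_\nu|y_\nu-\beta_\nu|^2\Big)\,d\Pi(\beta)\le1 .
\]
This inverse Wishart law has $n+O(1)$ degrees of freedom and scale matrix $S+O(1)$. By chi-square tail bounds, it gives $\mathcal N^c$ probability $O(e^{-cn/K})$ for some $c>0$.

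To bound $m$ from below, restrict every trend and main matrix to the tree with one leaf and to $T\succeq nI/2$. By induction from the tiles upwards, the weights of all trees sum to at most one. So the restriction has prior probability at least $e^{-O(\ell^2)}$. Given the matrices $T$, the vector $\beta$ is centered normal with covariance between $nI/2$ and $nI$. For $\Sigma\in\mathcal N$ we have $\sum_\nu|y_\nu|^2\lesssim n$, and hence
\[
m(\Sigma)\ge e^{-O(\ell^2)}(n+1)^{-Kd/2}\exp\Big(-\sum_\nu|y_\nu|^2/n\Big)\ge e^{-O(K\ell)} .
\]
Since $K\ell=o(n/K)$, the assertion follows.
\end{proof}

The next lemma is the main property of the tree prior. It shows that the posterior reproduces the local Gram matrices of the signal, even when the signal is much weaker than the noise. Put
\[
\err(c)=\|B_c^TB_c-B_{0c}^TB_{0c}\| .
\]

\begin{lemma}\label{tree}
Let $B$ have the prior $\mathcal T(r,m)$ and the likelihood $\exp(-|y-B|^2/2)$, where $y=B_0+z$ satisfies \eqref{good} in every cell. Suppose that $r\le n$, $r/\ell\to\infty$, $4^m\le2\sqrt{r/\ell}$ and $E:=|B_0|^2\le n$. Put $\tau=\sqrt{r\ell}$. If $\lambda$ is large enough, depending only on $d$, then with posterior probability $1-O(n^{-2})$,
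\[
|B-B_0|^2\lesssim\min(E,r),\qquad\sum_{j=0}^m2^{-j}\sum_{c:\,j(c)=j}\err(c)\lesssim\min\big(E,\sqrt{\tau E}\big).
\]
\end{lemma}

\begin{proof}
Every cell has $r_c\ge\tau/2\gg\ell$ rows. There are at most $n$ pairs consisting of a cell and a depth. We may therefore discard, for each such pair, a bounded number of events of posterior probability $O(e^{-3\ell})$.

\emph{Step 1: one leaf.} Put
\[
E_c=|B_{0c}|^2,\qquad S_c=y_c^Ty_c/r_c,\qquad\Gamma_{0c}=I+B_{0c}^TB_{0c}/r_c,\qquad\Gamma_c=I+T_c .
\]
Since $\|B_{0c}\Gamma_{0c}^{-1/2}\|\le\sqrt{r_c}$, condition \eqref{good} gives
\begin{equation}\label{rel}
\|\Gamma_{0c}^{-1/2}S_c\Gamma_{0c}^{-1/2}-I\|\le3C_1\sqrt{\ell/r_c}=o(1).
\end{equation}
Let $D(S,\Gamma)=\sum(\mu-1-\log\mu)$, where the sum runs over the eigenvalues $\mu$ of $\Gamma^{-1}S$. Given $\Gamma_c=\Gamma$, the marginal likelihood ratio of $y_c$ against $B_c=0$ is
\[
\exp\{L_c-r_cD(S_c,\Gamma)/2\},\qquad L_c=r_cD(S_c,I)/2\ge0 .
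\]
The set $\Gamma_{0c}\preceq\Gamma\preceq\Gamma_{0c}+I/n$ has prior probability $n^{-2d(2d+1)}$, and $r_cD(S_c,\Gamma)\lesssim\ell$ on it by \eqref{rel}. So the integrated likelihood ratio lies between $e^{L_c-C_2\ell}$ and $e^{L_c}$, where $C_2$ depends only on $d$. Let $W_c$ be this ratio multiplied by $e^{-\lambda\ell4^{j(c)}}$. The posterior weight of a tree is the product of the $W_c$ over its leaves, and the null configuration has weight $1$.

By the lower bound on the integrated ratio, we may assume that every leaf satisfies
\begin{equation}\label{leaf}
r_cD(S_c,\Gamma_c)\le2(C_2+3)\ell .
\end{equation}
In particular $S_c/2\preceq\Gamma_c\preceq2S_c$.

\emph{Step 2: weak cells are not split.} Call $c$ weak if $E_c\le\tau$. Subcells of weak cells are weak. By \eqref{rel}, $S_c\succeq I/2$ and $\|S_c-I\|\lesssim E_c/r_c+\sqrt{\ell/r_c}$. Hence a weak cell of depth $j$ has $L_c\le C_3\ell4^j$, where $C_3$ depends only on $d$. For large $\lambda$ this gives $W_c\le\frac12e^{-\lambda\ell4^j/2}$.

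By induction from the tiles upwards, the partitions of a weak cell have total weight at most $e^{-\lambda\ell4^j/2}$, and those that split it have total weight at most $e^{-8\lambda\ell4^j}$. On the other hand $W_c\ge e^{-(\lambda4^j+C_2)\ell}$. So for large $\lambda$, the posterior probability that a given weak cell strictly contains a leaf is at most $e^{-3\ell}$. Likewise, if the whole grid is weak, the null configuration has posterior probability at least $1-e^{-3\ell}$.

Conversely, let $c$ be the whole grid. The null configuration has posterior probability at most $1/W_c$. This is at most $e^{-3\ell}$ unless $L_c\lesssim\ell$. In the latter case $\|S_c-I\|\lesssim\sqrt{\ell/r}$, and then $E\lesssim\tau$ by \eqref{rel}. When $B=0$ and $E\lesssim\tau$, both assertions of the lemma are immediate.

We may thus assume that a tree is chosen, that $E>\tau$, and that no weak cell is split. Every leaf other than the whole grid then has a parent that is not weak. So the number of leaves of depth $j$ is at most $\min(4^j,4E/\tau)$. Consequently
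\begin{equation}\label{count}
\sum_{\text{leaves}}\sqrt{\ell(r_c+E_c)}\lesssim\tau\sum_j\min(2^j,2^{-j}E/\tau)+\sqrt{\ell4^mE}\lesssim\sqrt{\tau E}.
\end{equation}

\emph{Step 3: refining a leaf gains little.} Fix a cell $c$ and a depth $j>j(c)$, and let $c'$ run over the subcells of $c$ of depth $j$. The posterior probability that $c$ is a leaf is at most $W_c/\prod W_{c'}$. So we may assume that $\prod W_{c'}\le e^{3\ell}W_c$ for every leaf $c$ and every $j>j(c)$. This gives $\sum L_{c'}-L_c\lesssim\ell4^j4^{j-j(c)}$. The likelihood ratios of Step 1 multiply over subcells, and hence by \eqref{leaf},
\begin{equation}\label{refine}
\sum_{c'}r_{c'}D(S_{c'},\Gamma_c)=2\Big(\sum_{c'}L_{c'}-L_c\Big)+r_cD(S_c,\Gamma_c)\lesssim\ell4^j4^{j-j(c)} .
\end{equation}
By \eqref{leaf} this bound also holds for $j=j(c)$.

\emph{Step 4: the posterior draws.} Let $c'$ be a cell contained in a leaf $c$. Write $\Gamma=\Gamma_c$, $S=S_{c'}$ and $\Lambda=I-\Gamma^{-1}$. Given the tree and the matrices $T_c$, we have $B_{c'}=y_{c'}\Lambda+\zeta\Lambda^{1/2}$, where $\zeta$ is a standard normal matrix. By Gaussian tail bounds we may assume that
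\[
\|\zeta^T\zeta-r_{c'}I\|\lesssim\sqrt{\ell r_{c'}},\qquad\|\zeta^Ty_{c'}\|\lesssim\sqrt\ell\,|y_{c'}| .
\]
Also $|y_{c'}|^2=r_{c'}\tr S\lesssim r_{c'}+E_{c'}$. Together with \eqref{good}, this shows that up to errors of order $\sqrt{\ell(r_{c'}+E_{c'})}$,
\[
B_{c'}^TB_{c'}=r_{c'}(\Lambda S\Lambda+\Lambda),\qquad B_{0c'}^TB_{0c'}=r_{c'}(S-I).
\]
Put $X=S-\Gamma$. Since $\Lambda\Gamma\Lambda+\Lambda=\Gamma-I$, we have
\[
\Lambda S\Lambda+\Lambda-(S-I)=\Lambda X\Lambda-X=-\Gamma^{-1}X-\Lambda X\Gamma^{-1}.
\]
This has norm at most $2\|\Gamma^{-1}X\|$. With $H=\Gamma^{-1/2}S\Gamma^{-1/2}$,
\[
\Gamma^{-1}X=\Gamma^{-1/2}(H^{1/2}-I)(H^{1/2}\Gamma^{1/2}+\Gamma^{1/2}).
\]
Here $\|\Gamma^{-1/2}\|\le1$ and $\|H^{1/2}\Gamma^{1/2}\|^2=\|S\|$. Moreover $\|H^{1/2}-I\|^2\le D(S,\Gamma)$, because $(\sqrt\mu-1)^2\le\mu-1-\log\mu$. Therefore
\begin{equation}\label{errc}
\err(c')\lesssim\sqrt{\ell(r_{c'}+E_{c'})}+\{r_{c'}D(S,\Gamma)\}^{1/2}\{r_{c'}\tr(S+\Gamma)\}^{1/2}.
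\end{equation}

Taking $c'=c$ and using \eqref{leaf} and \eqref{count}, we obtain
\[
\sum_{\text{leaves}}\err(c)\lesssim\sqrt{\tau E}\le E .
\]
In particular $|B|^2\lesssim E$. On each leaf, $|B_c-y_c|^2\lesssim r_c\tr(\Gamma_c^{-1}S_c)+r_c\lesssim r_c$, and $|z|^2\lesssim r$. The first assertion follows.

Now fix a depth $j$. The cells of this depth that strictly contain a leaf are unions of leaves, so their errors add up to $O(\sqrt{\tau E})$. Every other cell of this depth is contained in a leaf. For these cells, \eqref{refine}, \eqref{errc} and the Cauchy-Schwarz inequality give a total error $O(4^j\sqrt{\ell(r+E)})$. Their total error is also at most $|B|^2+E\lesssim E$. The sum in the second assertion is thus at most a multiple of
\[
\sqrt{\tau E}+\sum_{j\le m}\min\big\{2^j\sqrt{\ell(r+E)},\ 2^{-j}E\big\}.
\]
If $E\le r$, the last sum is at most a multiple of $\sum_j\min(2^j\tau,2^{-j}E)\lesssim\sqrt{\tau E}$. If $E>r$, it is at most a multiple of $2^m\sqrt{\ell E}\lesssim\sqrt{\tau E}$.
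\end{proof}

We now translate these bounds into statements about functions.

\begin{lemma}\label{levels}
Let $f_0\in C^\alpha$ with $\alpha>1$. With high posterior probability, $\Sigma\in\mathcal N$ and the following hold for all levels $k$.
\begin{enumerate}
\item[(a)] $\|u_\circ\|\lesssim\sqrt{k_0\ell/n}$, $\ \|u_k\|\lesssim\min(k^{-\alpha},\sqrt{k/n})$, and $\|u_k\|/M+\|u_k^{\mathrm{tr}}\|\lesssim\kappa_k$.
\item[(b)] The main matrix satisfies $\sum_j2^{-j}\sum_{c:\,j(c)=j}\err(c)\lesssim nk^{-\alpha}\kappa_k$.
\item[(c)] $\|e\|\lesssim\delta_n$, $\ \|e\|_*+\sum_kk\|u_k\|\lesssim\delta_n'$, $\ \|e-u\|=o(n^{-1/2})$, and $\|f+f_0-s\|\lesssim k_0\ell/\sqrt n$.
\item[(d)] The part $s^+$ of $s$ with degrees at least $k/2$ satisfies $\|s^+\|\lesssim k^{-\alpha}$, $\|s^+\|_*\lesssim k^{1-\alpha}$ and $\|s-s^+\|_*\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{sigma} we may condition on $\Sigma\in\mathcal N$. The bound on $u_\circ$ follows from \eqref{low} and Lemma \ref{noise}. Apply Lemma \ref{tree} to each trend and main matrix. In both cases $E\lesssim nk^{-2\alpha}$ by Lemma \ref{poly}(c). The trend matrix has $\ell M^2\le\sqrt{k\ell}$ rows, the main matrix has at most $k$ rows, and $M\gtrsim(k/\ell)^{1/4}$. This gives (a) and (b).

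Summing (a) over the levels yields $\|u\|\lesssim\delta_n$ and $k_0\|u_\circ\|+\sum_kk\|u_k\|\lesssim\delta_n'$. By Lemma \ref{poly},
\[
\|Uu\|_*\lesssim\delta_n',\qquad\|Uu-u\|\lesssim\delta_n'\ell/\sqrt n,\qquad\|Us-s\|\lesssim k_0\ell/\sqrt n .
\]
Now (c) follows from Lemma \ref{poly}(c), because $e=Uu-(f_0-P_Kf_0)$, $f+f_0=Us+(f_0-P_Kf_0)$ and $K^{1-\alpha}\le\delta_n'$.

For (d), we claim that for every power of two $k'$, the part of $s$ with degrees in $[k',2k')$ has norm $O(k'^{-\alpha})$. For $k'\ge k_0$ this follows from (a) and Lemma \ref{poly}(c). For $k'<k_0$ it follows from Jackson's theorem, since $\|s-2f_0\|\lesssim\delta_n\le k_0^{-\alpha}$. Summing these bounds with the help of Lemma \ref{poly}(a) gives (d).
\end{proof}

The last lemma shows that the local Gram matrices determine the signed area. Its proof uses the familiar approximation of a banded Toeplitz matrix by a circulant one. The trend coordinates absorb the error made at the ends of the windows.

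\begin{lemma}\label{area}
Let $f_0$ be regular. Whenever $\Sigma\in\mathcal N$ and the bounds of Lemma \ref{levels} hold,
\[
\Big|\int u_k^T\Omega_as'\Big|\lesssim k^{1-\alpha}\kappa_k+\|u_k\|/k .
\]
\end{lemma}

\begin{proof}
Since $w/v$ is Lipschitz, we can write $\Omega_a(t)=2v(t)\Upsilon(2t-1)$, where $\Upsilon$ is Lipschitz on $[-1,1]$ and takes antisymmetric values. Let $\mathcal X$ be multiplication by $2t-1$, and let $\mathcal Dh=2vh'$. The integral equals $\langle u_k,\Upsilon(\mathcal X)\mathcal Ds\rangle$, and $\|\mathcal Dh\|\le\|h\|_*$. The recurrence relations for Legendre polynomials show that, on coefficient sequences,
\[
(\mathcal Xc)_\nu=a_{\nu+1}c_{\nu+1}+a_\nu c_{\nu-1},\qquad(\mathcal Dc)_\nu=(\nu+2)a_{\nu+1}c_{\nu+1}-(\nu-1)a_\nu c_{\nu-1},
\]
where $a_\nu=\nu/\sqrt{4\nu^2-1}=1/2+O(\nu^{-2})$. Let $\Upsilon_l$ be a polynomial of degree less than $l$ with $\|\Upsilon-\Upsilon_l\|_\infty\lesssim1/l$. We make four reductions.

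\emph{Step 1: a banded operator.} The polynomial $\Upsilon_{k/2}(\mathcal X)\mathcal D(s-s^+)$ has degree less than $k$, so it is orthogonal to $u_k$. Thus $s-s^+$ contributes $O(\|u_k\|/k)$. In the remaining term, replacing $\Upsilon$ by $\Upsilon_M$ costs
\[
O(M^{-1}\|u_k\|\|s^+\|_*)=O(k^{1-\alpha}\kappa_k).
\]
The operator $\Upsilon_M(\mathcal X)\mathcal D$ has bandwidth $M$. So its rows in a window $I$ involve only the set $I^+$ obtained by adding $M$ indices at each end of $I$. Write $u_I$ and $s_{I^+}$ for the restrictions of the coefficient sequences. As $M\le N$ and $M\le k/2$, we have $\sum_I|s_{I^+}|^2\le3\|s^+\|^2\lesssim k^{-2\alpha}$.

\emph{Step 2: constant coefficients.} Define
\[
(\mathcal X_0c)_\nu=\tfrac12(c_{\nu+1}+c_{\nu-1}),\qquad(\mathcal D_0c)_\nu=\tfrac12(c_{\nu+1}-c_{\nu-1}).
\]
Compress all four operators to $I^+$. This does not change the rows in $I$ of the products under consideration. The compressions satisfy $\|\mathcal X-\mathcal X_0\|\lesssim k^{-2}$ and $\|\mathcal D-\nu_I\mathcal D_0\|\lesssim N$, and $\mathcal X$ and $\mathcal X_0$ are symmetric contractions.

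Let $\mathsf T_l$ and $\mathsf U_l$ be the Chebyshev polynomials of the first and second kind. Their recurrence gives
\[
\mathsf T_l(\mathcal X)-\mathsf T_l(\mathcal X_0)=\mathsf U_{l-1}(\mathcal X)(\mathcal X-\mathcal X_0)+2\sum_{j=1}^{l-1}\mathsf U_{l-1-j}(\mathcal X)(\mathcal X-\mathcal X_0)\mathsf T_j(\mathcal X_0),
\]
which has norm at most $l^2\|\mathcal X-\mathcal X_0\|$. The Chebyshev coefficients of $\Upsilon_M$ are bounded, so
\[
\|\Upsilon_M(\mathcal X)\mathcal D-\nu_I\Upsilon_M(\mathcal X_0)\mathcal D_0\|\lesssim M^3/k+N\lesssim N .
\]
Replacing the first operator by the second in all windows costs $O(N\|u_k\|k^{-\alpha})=O(k^{1-\alpha}\kappa_k)$.

\emph{Step 3: the ends of the windows.} Replace $s_{I^+}$ by the extension of $s_I$ satisfying $s_{\nu+N}=-s_\nu$. Within $I$, this changes $\nu_I\Upsilon_M(\mathcal X_0)\mathcal D_0s$ by a vector of length $O(k|s_{I^+}|)$. That vector is supported on the first $M$ and the last $M$ indices of $I$.

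Let $c$ be any unit vector with this support. Since $e^{\ii N\omega}=-1$ at the frequencies used in Section 2,
\[
\hat c(\omega)=N^{-1/2}\sum_{-M\le\mu<M}c_\mu'e^{\ii\mu\omega},\qquad\sum_\mu|c'_\mu|^2=1 .
\]
On an interval of length $\pi/M$, expand each exponential about the midpoint. This shows that $\hat c$ differs from a polynomial of degree less than $\ell$ by at most $(2M/N)^{1/2}(\pi/2)^\ell/\ell!$. Hence the component of $c$ outside the trend coordinates has length at most $\sqrt{2M}(\pi/2)^\ell/\ell!\le1/n$. It follows that $|u_I^Tc|\le|u_I^{\mathrm{tr}}|+|u_I|/n$. The total cost of this step is
\[
O\big(k^{1-\alpha}(\|u_k^{\mathrm{tr}}\|+\|u_k\|/n)\big)=O(k^{1-\alpha}\kappa_k).
\]

\emph{Step 4: Gram matrices.} On sequences with $c_{\nu+N}=-c_\nu$, the Fourier transform turns $\mathcal X_0$ into multiplication by $\cos\omega$ and $\mathcal D_0$ into multiplication by $-\ii\sin\omega$. Changing $\Upsilon_M$ back to $\Upsilon$ costs $O(kM^{-1}\|u_k\|\|s_k\|)=O(k^{1-\alpha}\kappa_k)$. We are left with
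\[
\sum_I\sum_\omega2\,\mathrm{Re}\,\big\{\hat u_I(\omega)^*H(I,\omega)\hat s_I(\omega)\big\},\qquad H(I,\omega)=-\ii\nu_I\sin(\omega)\,\Upsilon(\cos\omega).
\]
The matrix $H$ is $O(k)$, and its oscillation over a cell of depth $j$ is $O(k2^{-j})$. At the same cost as before, we may replace it on each tile by its value at one point of the tile.

Since $\Upsilon$ is antisymmetric, $H$ is Hermitian. Therefore
\[
\mathrm{Re}\,(\hat u^*H\hat s)=\hat g^*H\hat g-\hat g_0^*H\hat g_0 .
\]
Each of the two terms on the right is a real quadratic form in the corresponding row of $\beta$ or $\beta_0$, and the form is the same for all rows of a tile. The sum over a tile is thus unchanged by the rotation in the third step of the rearrangement. It splits into a trend part and a main part. The trend parts add up to $O(k\|u_k^{\mathrm{tr}}\|\|s_k\|)=O(k^{1-\alpha}\kappa_k)$. The main parts add up to
\[
\frac1n\sum_{\text{tiles }c}\tr\big\{\tilde H_c\,(B_c^TB_c-B_{0c}^TB_{0c})\big\}.
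\]
Here the real symmetric matrices $\tilde H_c$ are $O(k)$, and they vary by $O(k2^{-j})$ over the tiles in a cell of depth $j$.

Attach to every cell the matrix $\tilde H$ of one of its tiles. Write the matrix of each tile as a telescoping sum over the cells containing it. The increment at depth $j$ is $O(k2^{-j})$ and depends only on the cell of that depth. So the last display is at most a multiple of
\[
\frac kn\sum_{j=0}^m2^{-j}\sum_{c:\,j(c)=j}\err(c)\lesssim k^{1-\alpha}\kappa_k,
\]
by Lemma \ref{levels}(b). This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Atchad\'e and Mukherjee(2026)]{am}
Atchad\'e, Y. and Mukherjee, D. (2026). PDE-constrained inverse problems at the $\sqrt n$ rate via debiased physics-informed neural networks. arXiv:2609.12301.

\bibitem[Bhaumik and Ghosal(2015)]{bg15}
Bhaumik, P. and Ghosal, S. (2015). Bayesian two-step estimation in differential equation models. \emph{Electron. J. Stat.} \textbf{9}, 3124--3154. arXiv:1411.0793.

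\bibitem[Bhaumik and Ghosal(2017a)]{bg17a}
Bhaumik, P. and Ghosal, S. (2017a). Efficient Bayesian estimation and uncertainty quantification in ordinary differential equation models. \emph{Bernoulli} \textbf{23}, 3537--3570.

\bibitem[Bhaumik and Ghosal(2017b)]{bg17b}
Bhaumik, P. and Ghosal, S. (2017b). Bayesian inference for higher-order ordinary differential equation models. \emph{J. Multivariate Anal.} \textbf{157}, 103--114. arXiv:1505.04242.

\bibitem[Bhaumik et al.(2022)]{bsg}
Bhaumik, P., Shi, W. and Ghosal, S. (2022). Two-step Bayesian methods for generalized regression driven by partial differential equations. \emph{Bernoulli} \textbf{28}, 1625--1647.

\bibitem[Bickel and Ritov(1988)]{br88}
Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a Ser. A} \textbf{50}, 381--393.

\bibitem[Bickel and Ritov(2003)]{br03}
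Bickel, P. J. and Ritov, Y. (2003). Nonparametric estimators which can be ``plugged-in''. \emph{Ann. Statist.} \textbf{31}, 1033--1053.

\bibitem[Birg\'e and Massart(1995)]{bm}
Birg\'e, L. and Massart, P. (1995). Estimation of integral functionals of a density. \emph{Ann. Statist.} \textbf{23}, 11--29.

\bibitem[Brunel(2008)]{brunel}
Brunel, N. J.-B. (2008). Parameter estimation of ODE's via nonparametric estimators. \emph{Electron. J. Stat.} \textbf{2}, 1242--1267.

\bibitem[Castillo and Nickl(2013)]{cn}
Castillo, I. and Nickl, R. (2013). Nonparametric Bernstein-von Mises theorems in Gaussian white noise. \emph{Ann. Statist.} \textbf{41}, 1999--2028.

\bibitem[Castillo and Rousseau(2015)]{cr}
Castillo, I. and Rousseau, J. (2015). A Bernstein-von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} \textbf{43}, 2353--2383.

\bibitem[Chipman et al.(1998)]{cgm}
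Chipman, H. A., George, E. I. and McCulloch, R. E. (1998). Bayesian CART model search. \emph{J. Amer. Statist. Assoc.} \textbf{93}, 935--948.

\bibitem[Dattner and Klaassen(2015)]{dk}
Dattner, I. and Klaassen, C. A. J. (2015). Optimal rate of direct estimators in systems of ordinary differential equations linear in functions of the parameters. \emph{Electron. J. Stat.} \textbf{9}, 1939--1973.

\bibitem[Efromovich and Low(1996)]{el}
Efromovich, S. and Low, M. (1996). On optimal adaptive estimation of a quadratic functional. \emph{Ann. Statist.} \textbf{24}, 1106--1125.

\bibitem[Gao and Zhou(2016)]{gz}
Gao, C. and Zhou, H. H. (2016). Rate exact Bayesian adaptation with modified block priors. \emph{Ann. Statist.} \textbf{44}, 318--345.

\bibitem[Gugushvili and Klaassen(2012)]{gk}
Gugushvili, S. and Klaassen, C. A. J. (2012). $\sqrt n$-consistent parameter estimation for systems of ordinary differential equations: bypassing numerical integration via smoothing. \emph{Bernoulli} \textbf{18}, 1061--1098.

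\bibitem[Ritov and Bickel(1990)]{rb90}
Ritov, Y. and Bickel, P. J. (1990). Achieving information bounds in non and semiparametric models. \emph{Ann. Statist.} \textbf{18}, 925--938.

\bibitem[Rosa(2026)]{rosa}
Rosa, P. (2026). Semiparametric Bernstein-von Mises theorems from Stein's method. arXiv:2609.37939.

\bibitem[Rotar'(1979)]{rotar}
Rotar', V. I. (1979). Limit theorems for polylinear forms. \emph{J. Multivariate Anal.} \textbf{9}, 511--530.

\bibitem[Stone(1982)]{stone}
Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} \textbf{10}, 1040--1053.

\bibitem[Szeg\H{o}(1975)]{szego}
Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th ed. American Mathematical Society, Providence.

\bibitem[Tropp(2012)]{tropp}
Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} \textbf{12}, 389--434.

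\bibitem[Varah(1982)]{varah}
Varah, J. M. (1982). A spline least squares method for numerical parameter estimation in differential equations. \emph{SIAM J. Sci. Statist. Comput.} \textbf{3}, 28--46.

\end{thebibliography}

\end{document}
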